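\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\DD}{\boldsymbol{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\Sym}{\mathrm{Sym}}

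\title{Polar divisors and the virtual Hodge numbers of $\M_{g,n}(\PP^r,d)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the rationality theorem of Kannan and Song for the $\bbS_n$-equivariant Serre characteristics of the spaces $\M_{g,n}(\PP^r,d)$ of maps from smooth pointed curves to projective space. We regard a map as a tuple of rational functions and record its polar divisor. This leads directly to symmetric powers of the universal curve, where the K\"unneth formula finishes the calculation. Quasimap spaces, the Picard stack, and the degree independence of its cohomology are not needed. One further estimate gives their stability theorem, with the slope of the bound in $d$ lowered from two to one.
\end{abstract}

\maketitle

\section{Introduction}

Fix $g\geq 1$ and $r\geq 0$. Write $\M_{g,n}(\PP^r,d)$ for the stack of smooth complex curves of genus $g$ equipped with $n$ distinct marked points and a map of degree $d$ to $\PP^r$. Write $\M_{g,\ve^n}(\PP^r,d)$ for the variant in which the markings may collide, and put $\M_{g,\ve^n}=\M_{g,\ve^n}(\PP^0,0)$. Throughout, spaces with the unstable indices $(g,n,d)=(1,0,0)$ are taken to be empty. This article concerns the equivariant Serre characteristics
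\[
\cat{e}^{\bbS_n}(X)=\sum_i(-1)^i[H^i_c(X;\QQ)]
\]
of these stacks. Through the Frobenius characteristic, such a class lies in the degree-$n$ part of $K_0(\cat{MHS})\otimes\hat\Lambda$. Here $\cat{MHS}$ is the category of rational mixed Hodge structures, $\hat\Lambda=\QQ[\![p_1,p_2,\ldots]\!]$ is the ring of symmetric functions, and the tensor product is completed with respect to degree. Let $\bbL=[\QQ(-1)]$, and set
\[
\cat{M}^{\ve}_{g,r}=\sum_{n,d\geq 0}\cat{e}^{\bbS_n}(\M_{g,\ve^n}(\PP^r,d))\,q^d,
\qquad
\cat{a}^{\ve}_g=\sum_{n\geq 0}\cat{e}^{\bbS_n}(\M_{g,\ve^n}),
\qquad
\DD=\sum_{k\geq 1}q^k\frac{\partial}{\partial p_k}.
\]
The coefficient of $q^k$ in $\exp(\DD)$ is denoted $h_k^\perp$. Our purpose is to give a simpler proof of the main theorem of Kannan and Song \cite[Theorem A]{KS}.

\begin{mainthm}[Kannan--Song]\label{thm:A}
There is a polynomial $f_{g,r}(q)$ of degree at most $2g-2$ such that
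\[
\exp(\DD)\cat{M}^{\ve}_{g,r}=f_{g,r}(q)+\frac{h_{2g-1}^\perp\cat{a}^{\ve}_g}{\bbL^g-1}\cdot q^{2g-1}\cdot
\frac{\bbL^{r+1}q-\bbL^{g(r+1)}q+\bbL^{g(r+1)}-1}{(1-q)(1-\bbL^{r+1}q)}.
\]
\end{mainthm}

The same method shortens the proof of their stability theorem and improves its range. Let $h^{a,b}_{vir}(X)$ be the part of $\cat{e}^{\bbS_n}(X)$ of Hodge type $(a,b)$, viewed as a virtual representation of $\bbS_n$.

\begin{mainthm}\label{thm:B}
Let $g,r\geq 1$. The equality of virtual $\bbS_n$-representations
\[
h^{a,b}_{vir}(\M_{g,n}(\PP^r,d+1))=h^{a-r-1,\,b-r-1}_{vir}(\M_{g,n}(\PP^r,d))
\]
holds whenever
\[
a+b>2\big((g+1)(r+3)+n-4\big)+d+\min(d,2g-2).
\]
\end{mainthm}

Replacing $\min(d,2g-2)$ by $d$ gives \cite[Theorem B]{KS}. It was expected in \cite[\S1.1]{KS} that the best possible bound has slope two in $d$. Theorem \ref{thm:B} has slope one, which is optimal in genus one (\S\ref{sec:low}).

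\subsection{Polar divisors and symmetric powers}
The coefficient of $q^d$ in $\exp(\DD)\cat{M}^{\ve}_{g,r}$ counts pairs consisting of a map and an effective divisor, of total degree $d$. We share this starting point with \cite{KS}. There the pairs are assembled into a space $\mathcal{Q}^d$ of quasimaps, and for $d\geq 2g-1$ the calculation follows the chain
\[
\mathcal{Q}^d\longrightarrow \mathrm{Pic}^d,\qquad
H^*(\mathrm{Pic}^d)\cong H^*(\mathrm{Pic}^{2g-1}),\qquad
\mathrm{Pic}^{2g-1}\longleftarrow \Sym^{2g-1}
\]
over the moduli of curves. The arrows are projective bundles, described using a Poincar\'e bundle. The isomorphism is an equivariant form of the degree independence in \cite[Proposition 0.1]{BMSY}.

We use none of these three steps. In affine coordinates on $\PP^r$, a pair is just an effective divisor $E$ together with a list of rational functions whose poles are bounded by $E$. So the pairs form vector bundles over $\Sym^d$ (Lemma \ref{lem:polar}), and the dependence of $\Sym^d$ on $d$ is read off from the exterior powers of $H^1$ of the curve (Lemma \ref{lem:sym}). Theorem \ref{thm:A} follows from these two lemmas by summing a geometric series. The only line bundle involved is the tautological $\calO(E)$, so the question of whether a Poincar\'e bundle exists \cite{MR} does not arise. For Theorem \ref{thm:B}, a single estimate (Lemma \ref{lem:weight}) replaces Clifford's theorem and the four separate bounds of \cite[\S4]{KS}.

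\subsection{Related work}
Both lemmas have classical antecedents for a fixed curve. Over a finite field, Wan \cite{Wan} wrote the height zeta function of $\PP^r$, multiplied by the zeta function of the curve, as a sum over effective divisors weighted by a function of $h^0$; see the account in \cite[\S3.2]{Maruyama}. Proposition \ref{prop:Q} is a version of his formula over the moduli of curves. Motivic rationality theorems for a fixed curve are due to Maruyama \cite{Maruyama}, who works over the Jacobian, and to Aytekin \cite{Aytekin} for weighted projective targets. Lemma \ref{lem:sym} is Macdonald's calculation of the cohomology of symmetric powers \cite{MacSym}, done in a family and combined with the duality behind the functional equation of the zeta function; compare \cite{Kapranov}.

Local systems on the moduli of curves are a standard tool for computing Serre characteristics: see \cite{Getzler}, the calculation of $\cat{a}_2^{\ve}$ in \cite[\S5.1]{KS}, and, for universal Jacobians, \cite{PPSW}. The alternating cohomology of powers of a variety, which we use in Lemma \ref{lem:weight}, is familiar from cohomological inclusion--exclusion \cite{Banerjee,DH}. No result of \cite{KS} is used in our proofs of Theorems \ref{thm:A} and \ref{thm:B}.

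\subsection{Conventions}
All stacks are separated Deligne--Mumford stacks of finite type over $\CC$, so they have the rational cohomology of their coarse spaces. Strata carry their reduced structure. A morphism is called \emph{bijective} if it is so on isomorphism classes of $\CC$-points. We use the following general facts of Hodge theory; see \cite{PS}, and \cite[\S4]{Saito} or \cite[Chapter 14]{PS} for (H2).
\begin{enumerate}
\item[(H1)] The class $\cat{e}^{\bbS_n}$ is additive over invariant stratifications. It is therefore preserved by equivariant bijective morphisms, which are piecewise isomorphisms on coarse spaces. Passing to an equivariant vector bundle of rank $m$ multiplies it by $\bbL^m$. The group $H^i_c(X;\QQ)$ has weights at most $i$.
\item[(H2)] For a polarizable variation of Hodge structure $\W$ of geometric origin on a smooth variety $X$, the groups $H^i_c(X;\W)$ carry functorial mixed Hodge structures, compatible with Tate twists. If $\rho\colon Y\to X$ is smooth and projective, then $H^i_c(X;R^j\rho_*\QQ)\Rightarrow H^{i+j}_c(Y;\QQ)$ is a spectral sequence of mixed Hodge structures.
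\end{enumerate}
By functoriality, (H2) respects finite group actions. It thus applies to $X=\M_{g,\ve^n}$ for $(g,n)\neq(1,0)$, by taking invariants on the cover given by level-$3$ structures.

The ring $K_0(\cat{MHS})$ is graded by weight, and $\bbL$ is a unit of weight two. Hence multiplication by $\bbL^m-1$, for $m\geq 1$, raises the top weight of a nonzero class by exactly $2m$. In particular it is injective, and we lose nothing by inverting these elements.

\section{Maps and polar divisors}\label{sec:polar}

Let $\Sym^d_{g,\ve^n}$ be the stack of triples $(C,x,E)$, where $C$ is a smooth curve of genus $g$, $x\in C^n$, and $E$ is an effective divisor of degree $d$ on $C$. It has dimension $3g-3+n+d$. Let
\[
\calS^{d,m}_n\subset \Sym^d_{g,\ve^n}
\]
be the locally closed locus where $h^0(C,\calO(E))=m$. By Grauert's theorem, the spaces $H^0(C,\calO(E))$ form an $\bbS_n$-equivariant vector bundle $\calH_m$ of rank $m$ on this locus, compatibly with base change.

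Now consider
\[
\calX^d_n=\coprod_{k=0}^d\big[\M_{g,\ve^{n+k}}(\PP^r,d-k)/\bbS_k\big],
\]
where $\bbS_k$ permutes the last $k$ markings. Its points are tuples $(C,x,\phi,B)$, with $\phi\colon C\to\PP^r$ a map and $B$ an effective divisor such that $\deg\phi+\deg B=d$. Let $z_0,\ldots,z_r$ be the coordinates on $\PP^r$. We stratify $\calX^d_n$ by the loci $\calX^d_n(j)$, $0\leq j\leq r$, where $z_j$ is the last coordinate that does not vanish identically on $\phi(C)$.

\begin{lem}\label{lem:polar}
The stack $\calX^d_n(j)$ has an $\bbS_n$-invariant stratification whose $m$th stratum admits an equivariant bijective morphism to the total space of $\calH_m^{\oplus j}\to\calS^{d,m}_n$.
\end{lem}

\begin{proof}
On $\calX^d_n(j)$ we can write
\begin{equation}\label{eq:affine}
\phi=[f_0:\cdots:f_{j-1}:1:0:\cdots:0]
\end{equation}
for unique rational functions $f_i$ on $C$. Let $A$ be the zero divisor of $\phi^*z_j$, which has degree $\deg\phi$. The sections $\phi^*z_0,\ldots,\phi^*z_j$ have no common zero, so $A$ is the least effective divisor such that every $f_i$ lies in $H^0(C,\calO(A))$. Put $E=A+B$, and send
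\[
(C,x,\phi,B)\longmapsto (C,x,E;f_0,\ldots,f_{j-1}).
\]
Since $\phi^*z_j$ is nonzero on every fiber of the universal curve, $A$ is a relative Cartier divisor. The assignment is therefore an equivariant morphism to $\calH_m^{\oplus j}$ on the stratum where $h^0(C,\calO(E))=m$.

Conversely, take any effective $E$ of degree $d$ and any $f_0,\ldots,f_{j-1}\in H^0(C,\calO(E))$. As $C$ is smooth, \eqref{eq:affine} defines a morphism $\phi$. Its divisor $A$ satisfies $A\leq E$ by minimality, and $(C,x,\phi,E-A)$ is the unique preimage.
\end{proof}

\section{Skewing and generating functions}\label{sec:skew}

For a symmetric function $f$, the skewing operator $f^\perp$ is obtained by substituting $k\,\partial/\partial p_k$ for $p_k$. The complete and elementary symmetric functions satisfy $\sum h_kq^k=\exp(\sum p_kq^k/k)=(\sum(-1)^ke_kq^k)^{-1}$, so
\begin{equation}\label{eq:exp}
\exp(\DD)=\sum_{k\geq 0}h_k^\perp q^k,\qquad \exp(-\DD)=\sum_{k\geq 0}(-1)^ke_k^\perp q^k.
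\end{equation}
The operator $f^\perp$ is adjoint to multiplication by $f$. By Frobenius reciprocity, $h_k^\perp$ and $e_k^\perp$ therefore send a representation of $\bbS_{n+k}$ to its $\bbS_k$-invariant and $\bbS_k$-alternating parts, viewed as representations of $\bbS_n$ \cite[I.5, Example 3, and I.7]{MacBook}. In particular, $h_k^\perp\cat{e}^{\bbS_{n+k}}(X)=\cat{e}^{\bbS_n}([X/\bbS_k])$.

Define $\cat{Q}_d$ and $\cat{s}_{d,m}$ by
\[
\exp(\DD)\cat{M}^{\ve}_{g,r}=\sum_{d\geq 0}\cat{Q}_d\,q^d,\qquad
\cat{s}_{d,m}=\sum_{n\geq 0}\cat{e}^{\bbS_n}(\calS^{d,m}_n).
\]

\begin{prop}\label{prop:Q}
For every $d\geq 0$,
\[
\cat{Q}_d=\sum_{m\geq 1}(1+\bbL^m+\cdots+\bbL^{rm})\,\cat{s}_{d,m}
\qquad\text{and}\qquad
h_d^\perp\cat{a}^{\ve}_g=\sum_{m\geq 1}\cat{s}_{d,m}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:exp} we have $\cat{Q}_d=\sum_n\cat{e}^{\bbS_n}(\calX^d_n)$. The first formula now follows from Lemma \ref{lem:polar} and (H1). The second is the case $r=0$ of the first.
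\end{proof}

\section{Symmetric powers and duality}\label{sec:sym}

\begin{lem}\label{lem:sym}
The quotient $h_d^\perp\cat{a}^{\ve}_g/(\bbL^{d-g+1}-1)$ is the same for all $d\geq 2g-1$.
\end{lem}

\begin{proof}
The degree-$n$ part of $h_d^\perp\cat{a}^{\ve}_g$ is $\cat{e}^{\bbS_n}(\Sym^d_{g,\ve^n})$. Suppose first that $(g,n)\neq(1,0)$. Let $\V$ be the variation of Hodge structure on $\M_{g,\ve^n}$ with fiber $H^1(C;\QQ)$, and let $v_i$ be the equivariant Euler characteristic of $H^*_c(\M_{g,\ve^n};\wedge^i\V)$ in $K_0(\cat{MHS})\otimes\hat\Lambda$.

By the K\"unneth formula, the fiberwise cohomology of the smooth projective morphism $\Sym^d_{g,\ve^n}\to\M_{g,\ve^n}$ is
\[
\big((\QQ\oplus\V\oplus\QQ(-1))^{\otimes d}\big)^{\bbS_d}=\bigoplus_{i,c\geq 0,\ i+c\leq d}(\wedge^i\V)(-c).
\]
Exterior powers appear because $\V$ has odd degree, and the summand $(i,c)$ lies in degree $i+2c$. Applying (H2) and summing over $c$ gives
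\begin{equation}\label{eq:kunneth}
(\bbL-1)\,\cat{e}^{\bbS_n}(\Sym^d_{g,\ve^n})=\sum_{i=0}^{d+1}(-1)^i(\bbL^{d+1-i}-1)\,v_i,
\end{equation}
where the added term $i=d+1$ is zero. Since $\V$ has rank $2g$, for $d\geq 2g-1$ we may take the sum over $0\leq i\leq 2g$. The symplectic form $\wedge^2\V\to\QQ(-1)$ gives isomorphisms
\[
\wedge^{2g-i}\V\cong(\wedge^i\V)^\vee(-g)\cong(\wedge^i\V)(i-g),
\]
so $\bbL^{d+1-i}v_i=\bbL^{d-g+1}v_{2g-i}$. Hence \eqref{eq:kunneth} equals $(\bbL^{d-g+1}-1)\sum_{i=0}^{2g}(-1)^iv_i$, and the last sum does not involve $d$.

If $(g,n)=(1,0)$, the $j$-invariant is a proper map from the quasi-projective coarse space of $\Sym^d_{1,\ve^0}$ to $\bbA^1$, with fibers $\Sym^d(C)/\mathrm{Aut}(C)$. The group $\mathrm{Aut}(C)$ acts transitively, with finite stabilizers, on divisor classes of degree $d\geq 1$. Each fiber is thus the quotient of one linear system $\PP^{d-1}$ by a finite group, and the powers $1,\eta,\ldots,\eta^{d-1}$ of an ample class restrict to a basis of its rational cohomology. The Leray--Hirsch theorem gives $\cat{e}(\Sym^d_{1,\ve^0})=\bbL(\bbL^d-1)/(\bbL-1)$, as required.
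\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Let $d\geq 2g-1$. By Riemann--Roch, only $m=d-g+1$ contributes to Proposition \ref{prop:Q}. Together with Lemma \ref{lem:sym}, this gives
\begin{equation}\label{eq:Qd}
\cat{Q}_d=\frac{\bbL^{(r+1)(d-g+1)}-1}{\bbL^{d-g+1}-1}\,h_d^\perp\cat{a}^{\ve}_g
=\big(\bbL^{(r+1)(d-g+1)}-1\big)\frac{h_{2g-1}^\perp\cat{a}^{\ve}_g}{\bbL^g-1}.
\end{equation}
Moreover,
\begin{align*}
\sum_{d\geq 2g-1}\big(\bbL^{(r+1)(d-g+1)}-1\big)q^d
&=q^{2g-1}\left(\frac{\bbL^{g(r+1)}}{1-\bbL^{r+1}q}-\frac{1}{1-q}\right)\\
&=q^{2g-1}\cdot\frac{\bbL^{r+1}q-\bbL^{g(r+1)}q+\bbL^{g(r+1)}-1}{(1-q)(1-\bbL^{r+1}q)}.
\end{align*}
The theorem follows, with $f_{g,r}(q)=\sum_{d=0}^{2g-2}\cat{Q}_d\,q^d$. \qed

\subsection{Proof of Theorem \ref{thm:B}}
A marked point adds two to the real dimension of a moduli space. The next lemma says that, up to a constant, it adds only one to the degree of an alternating class.

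\begin{lem}\label{lem:weight}
The degree-$n$ part of $e_k^\perp\cat{s}_{j,m}$ has weights at most $2(3g-2+n+j)+k$.
\end{lem}

\begin{proof}
For $k=0$ this follows from $\dim\calS^{j,m}_n\leq 3g-3+n+j$ and (H1). For $k\geq 1$, forget the last $k-1$ markings. The resulting map $\calS^{j,m}_{n+k}\to\calS^{j,m}_{n+1}$ is proper with fibers $C^{k-1}$, and its target has dimension at most $3g-2+n+j$.

If a K\"unneth component of $H^*(C^{k-1})$ has two factors $H^2(C)$, their transposition fixes it pointwise. An $\bbS_{k-1}$-alternating class therefore has no such component, and so has degree at most $k$. By the Leray spectral sequence, the $\bbS_{k-1}$-alternating part of $H^i_c(\calS^{j,m}_{n+k})$ vanishes for $i>2(3g-2+n+j)+k$. This part contains the $\bbS_k$-alternating part, and (H1) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix $d$, and write the bound in the theorem as
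\[
w_n=2\big(3g-1+n+(g+1)r\big)+d+\min(d,2g-2).
\]
Let $\cat{M}_d$ be the coefficient of $q^d$ in $\cat{M}^{\ve}_{g,r}$, and put $\cat{Q}_{-1}=0$. By \eqref{eq:exp},
\[
\cat{M}_{d+1}-\bbL^{r+1}\cat{M}_d=\sum_{j+k=d+1}(-1)^ke_k^\perp\big(\cat{Q}_j-\bbL^{r+1}\cat{Q}_{j-1}\big).
\]
We claim that the degree-$n$ part of each summand has weights at most $w_n$.

Suppose $j\leq 2g-1$. A divisor of degree at most $2g-1$ has $h^0\leq g$, as one sees by adding points until the degree is $2g-1$. Proposition \ref{prop:Q} and Lemma \ref{lem:weight} then bound the weights by
\[
2(g+1)r+2(3g-2+n+j)+k.
\]
This is at most $w_n$, because $2j+k=d+1+j$ and $j\leq 1+\min(d,2g-2)$.

Suppose $j\geq 2g$, so that $k\leq d+1-2g$. By \eqref{eq:Qd},
\[
\cat{Q}_j-\bbL^{r+1}\cat{Q}_{j-1}=\frac{\bbL^{r+1}-1}{\bbL^g-1}\,\cat{s}_{2g-1,g},
\]
and Lemma \ref{lem:weight} bounds the weights by
\[
2(r+1-g)+2(5g-3+n)+k\leq 2(3g-1+n+r)+d-1<w_n.
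\]
The claim follows, and with it the theorem for $\M_{g,\ve^n}(\PP^r,d)$.

To pass to distinct markings, stratify by the partition $\pi$ of $\{1,\ldots,n\}$ that records which markings coincide. Writing $|\pi|$ for the number of blocks, we obtain
\[
\cat{e}^{\bbS_n}(\M_{g,\ve^n}(\PP^r,d))=\cat{e}^{\bbS_n}(\M_{g,n}(\PP^r,d))
+\sum_{\pi}\operatorname{Ind}_{\mathrm{Stab}(\pi)}^{\bbS_n}\cat{e}^{\bbS_{|\pi|}}(\M_{g,|\pi|}(\PP^r,d)).
\]
Here $\pi$ runs over representatives of the $\bbS_n$-orbits of partitions with $|\pi|<n$, and $\mathrm{Stab}(\pi)$ acts by permuting the blocks. The same formula holds in degree $d+1$. Restriction and induction of representations preserve weights and commute with $\bbL$, and $w_n$ increases with $n$. By induction on $n$, the class
\[
\cat{e}^{\bbS_n}(\M_{g,n}(\PP^r,d+1))-\bbL^{r+1}\cat{e}^{\bbS_n}(\M_{g,n}(\PP^r,d))
\]
has weights at most $w_n$. Its part of type $(a,b)$ therefore vanishes for $a+b>w_n$.
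\end{proof}

\section{Genus one and two}\label{sec:low}

We close with two complements, which play no role in the proofs above.

\subsection{The polynomial $f_{g,r}$}
Proposition \ref{prop:Q} also computes the terms of low degree. In genus one it gives $f_{1,r}=\cat{e}(\PP^r)\,\cat{a}^{\ve}_1$. In genus two, an effective divisor of degree at most two has $h^0=1$ unless it is canonical, in which case $h^0=2$. The canonical divisors form the projectivized Hodge bundle, so $\cat{s}_{2,2}=\cat{e}(\PP^1)\,\cat{a}^{\ve}_2$ and
\[
f_{2,r}=\cat{e}(\PP^r)\big(1+qh_1^\perp+q^2h_2^\perp\big)\cat{a}^{\ve}_2
+q^2\big(\cat{e}(\PP^{2r+1})-\cat{e}(\PP^1)\cat{e}(\PP^r)\big)\cat{a}^{\ve}_2.
\]
Formula \eqref{eq:kunneth} and duality give $h_2^\perp\cat{a}^{\ve}_2=h_3^\perp\cat{a}^{\ve}_2/\cat{e}(\PP^1)+\bbL\,\cat{a}^{\ve}_2$. We thus recover \cite[Theorem C]{KS}, where the denominator $\cat{e}(\PP^2)$ should be read as $\cat{e}(\PP^1)$, in agreement with \cite[Proposition E]{KS}.

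\subsection{The slope in genus one}
For $g=1$, $n=0$ and $d,r\geq 1$, the recursion in \cite[Corollary D]{KS} reads
\[
\cat{e}(\M_{1,0}(\PP^r,d+1))-\bbL^{r+1}\cat{e}(\M_{1,0}(\PP^r,d))
=(-1)^{d+1}(\bbL^{r+1}-\bbL)\,\cat{e}(\PP^r)\,e_d^\perp\cat{e}^{\bbS_d}(\M_{1,\ve^d}).
\]
Up to sign, the last factor is the Euler characteristic of $H^*_c(\M_{1,1};\Sym^{d-1}\V)$. By the Eichler--Shimura isomorphism, its top weight is $d$ whenever $\mathrm{SL}_2(\mathbb{Z})$ has a nonzero cusp form of weight $d+1$; see \cite{CF,Getzler}. For every odd $d\geq 15$, the left side therefore has top weight exactly $4r+2+d$. The bound in Theorem \ref{thm:B} is $4r+4+d$, so its slope cannot be lowered in genus one.

\end{document}
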